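# Multipolar Stoner instabilities of repulsive fermions on the surface of a sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** The finite-temperature Stoner criterion available for fermions on a sphere covers only uniform fluctuations, and predicts a divergent critical interaction at the magic numbers. In this paper we determine the Hartree-Fock stability of the spin-balanced gas against all one-body fluctuations, for every particle number $N$ and temperature. We first obtain the susceptibility of every multipole $L$ in closed form. It follows that the divergence is absent: at zero temperature every closed-shell gas becomes unstable at exactly $g=2\pi\hbar^2/m$, and is not metastable beyond it. We then prove that the threshold is given by an explicit two-term formula, with a relative error $O(N^{-1/4})$ uniformly in temperature. The exponent is optimal, because a spin-density wave at twice the Fermi angular momentum wins just below the magic numbers. When the total spin is conserved, open shells become unstable in the quadrupole channel, at up to four times the uniform threshold. Finally, we find the exact threshold for collisionless dynamical instability.

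## I. Introduction

The realization of shell-shaped condensates [1,2] has made curved quantum gases an active subject [3]. For fermions on a sphere, most work has concerned pairing [4–6]. The repulsive gas was studied at zero temperature by He and Chien [7], who found numerically a transition from a uniform mixture to two separated domains.

Frigato, Bardin and Salasnich [8] then derived a finite-temperature Stoner criterion in the Hartree-Fock (HF) approximation, allowing only uniform fluctuations. As $T\to0$, their critical interaction vanishes for open shells and diverges for closed shells. By comparison with Ref. [7], they inferred that the closed-shell gas is metastable at strong coupling. They left open the treatment of non-uniform fluctuations at arbitrary temperature and filling. These are also the only fluctuations available to a gas with conserved spin.

In this paper we solve that problem. The required multipole response is known as a double sum over angular-momentum coefficients [9,10], and in real space for large Fermi angular momentum [11]. We evaluate it exactly, and then compare all multipoles with one another. Our statements are exact within the HF model of Ref. [8], and they concern local stability.

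The presentation runs as follows. Section II gives the response of the ideal gas, and Section III relates it to the stability of the repulsive gas. Section IV contains the Stoner criteria and the comparison with earlier work. Section V concludes, and the longer proofs are in the Appendices.

## II. Response of the non-interacting gas

We set $\hbar=m=R=k_B=1$, where $m$ is the atomic mass and $R$ the radius, so that energies are in units of $\zeta=\hbar^2/(mR^2)$. The levels, occupations and particle number are

$$
E_l=\frac{l(l+1)}2,\qquad f_l=f(E_l)=\frac1{e^{\beta(E_l-\mu)}+1},\qquad N=2\sum_{l\ge0}(2l+1)f_l. \tag{1}
$$

The magic number $N=2K^2$ corresponds to $K$ filled shells, with gap $E_K-E_{K-1}=K$.

A weak static potential $VY_{Lm_L}$ changes the density of each spin component by $-(X_L/2\pi)VY_{Lm_L}$, where

$$
X_L=\frac12\sum_{l,l'}(2l+1)(2l'+1)W_{ll'L}\,\kappa_{ll'},\qquad \kappa_{ll'}=\frac{f_l-f_{l'}}{E_{l'}-E_l}. \tag{2}
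$$

Here $\kappa_{ll}=-f'(E_l)$, and $W_{ll'L}=\frac12\int_{-1}^1P_lP_{l'}P_L\,dx$ is a squared $3j$ symbol.

Let us introduce the positive weights

$$
d_l=-(l+\tfrac12)f'(E_l),\qquad p_K=f_{K-1}-f_K\quad(K\ge1),
$$

which satisfy $\sum_ld_l=X_0$ and $\sum_Kp_K=f_0$. We separate the terms $l=l'$ in Eq. (2), and in the others we write $f_l-f_{l'}=\sum_{l<K\le l'}p_K$. This gives

$$
X_L=f_0+\sum_{l\ge0}w_L(l)\,d_l-\sum_{K\ge1}\delta_L(K)\,p_K, \tag{3}
$$

where $w_L(l)=(2l+1)W_{llL}$ and $\delta_L=1-C_L$, with

$$
C_L(K)=\sum_{l<K\le l'}\frac{(2l+1)(2l'+1)W_{ll'L}}{E_{l'}-E_l}. \tag{4}
$$

Notice that $C_L(K)$ is the $T=0$ susceptibility of $K$ closed shells.

These coefficients are evaluated in Appendix A, in terms of

$$
A(s)=\frac{\Gamma(s+1/2)}{\sqrt\pi\,\Gamma(s+1)} .
$$

For odd $L=2q-1$ we have $w_L=0$ and

$$
\delta_L(K)=\begin{cases}\left(1-\dfrac{K^2}{q^2}\right)\dfrac{A(q-K)A(q+K)}{A(q)^2},&K<q,\\[2mm]0,&K\ge q.\end{cases} \tag{5}
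$$

For even $L=2q$, $w_L$ extends to a rational function, which also determines $\delta_L$:

$$
w_L(x)=A(q)^2\prod_{k=1}^q\frac{(2x+1)^2-(2k-1)^2}{(2x+1)^2-4k^2},\qquad
\delta_L(K)=A(q)^2-\sum_{l\ge K}w_L'(l)>0. \tag{6}
$$

In particular,

$$
w_2(l)=\frac14+\frac3{4(2l-1)(2l+3)},\qquad
\delta_2(K)=\frac14+\frac38\left[\frac1{(2K-1)^2}+\frac1{(2K+1)^2}\right]. \tag{7}
$$

Two consequences are immediate. First, an odd multipole depends only on the lowest $q$ occupations, for instance $X_3=(f_0+5f_1)/6$. At any $T>0$,

$$
X_1=f_0,\qquad X_L<X_1\quad(L=3,5,\dots). \tag{8}
$$

Second, for closed shells at $T=0$,

$$
C_L(K)\le1,\quad\text{with equality exactly for } L=1,3,\dots,2K-1. \tag{9}
$$

Equation (9) is the spherical counterpart of the plateau of the planar Lindhard function [12]. It holds without finite-size corrections, but only for odd multipoles. The case $L=1$ is the familiar cancellation by which only the lowest rotor level contributes to the polarizability of a polar molecule [13]. The limit $K\to\infty$ of $C_L(K)$ corresponds to known regularized trace formulas on the sphere [14].

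## III. Fluctuations of the repulsive gas

Let $g>0$ be the contact interaction between opposite spins, called $g_{2D}$ in Ref. [8], and define

$$
u=\frac{gm}{2\pi\hbar^2}.
$$

For a one-body density matrix $\gamma$, with density $\rho$ and magnetization density $\mathbf M$, the HF free energy is

$$
F=\mathrm{Tr}(H_0\gamma)+T\,\mathrm{Tr}\big[\gamma\ln\gamma+(1-\gamma)\ln(1-\gamma)\big]+\frac g4\int(\rho^2-|\mathbf M|^2)\,d\Omega, \tag{10}
$$

where $H_0=\hat L^2/2$. For collinear states the last term equals $g\int n_\uparrow n_\downarrow\,d\Omega$.

The uniform balanced state $\gamma_0=f(H_0)$ is stationary at fixed $N$. Its Hartree shift is absorbed in $\mu$, so $\mu$ is fixed by Eq. (1) independently of $g$.

Following the standard stability analysis [15], we expand to second order:

$$
F^{(2)}=\frac12\sum_{a,b}\frac{|\delta\gamma_{ab}|^2}{\kappa_{ab}}+\frac g4\int(\delta\rho^2-|\delta\mathbf M|^2)\,d\Omega. \tag{11}
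$$

Here $a,b$ label the spin-orbitals. For closed shells at $T=0$, the sum runs over particle-hole pairs.

Consider the operators $Y_{Lm_L}\sigma^\alpha$, with real harmonics, Pauli matrices $\sigma^{1,2,3}$ and $\sigma^0=1$. By rotational invariance they are orthogonal in the product $\sum_{ab}\kappa_{ab}O^*_{ab}O'_{ab}$, with squared norm $X_L/\pi$. Bessel's inequality then yields

$$
F^{(2)}\ge\frac\pi2\sum_{L,m_L}\left[\left(\frac1{X_L}+u\right)\delta\rho_{Lm_L}^2+\left(\frac1{X_L}-u\right)|\delta\mathbf M_{Lm_L}|^2\right]. \tag{12}
$$

Equality holds when $\delta\gamma_{ab}=\kappa_{ab}O_{ab}$, with $O$ a linear combination of these operators. Hence the channel $L$ is unstable precisely when $uX_L>1$. The unstable direction can be chosen collinear.

If the total spin may change, all channels are available. If it is held at zero, $L=0$ is excluded. The two critical couplings are therefore

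$$
\frac1{u_{\rm free}}=\sup_{L\ge0}X_L,\qquad \frac1{u_{\rm fix}}=\sup_{L\ge1}X_L. \tag{13}
$$

The criterion of Ref. [8] is the single condition $uX_0\ge1$.

## IV. Stoner instability against arbitrary fluctuations

Equations (3), (5), (6) and (13) give the exact threshold for every $N$ and $T$. By Eq. (8), only the dipole and the even multipoles compete, and

$$
u_{\rm free}\le u_{\rm fix}\le\frac1{f_0}=1+e^{-\beta\mu}. \tag{14}
$$

Thus shell effects can never raise the threshold above $1/f_0$.

**Magic numbers.** For every $N=2K^2$, the bound is attained throughout a finite range of temperatures:

$$
g_c=\frac{2\pi\hbar^2}{m}\left(1+e^{-\beta\mu}\right)\qquad\text{for}\quad k_BT\le\frac\zeta7\sqrt{\frac N2}. \tag{15}
$$

This holds with free or fixed spin. At $T=0$ it follows from Eq. (9), and gives $g_c=2\pi\hbar^2/m$. For $T>0$ it is proved in Appendix C, and the dipole is then the only critical multipole. Its lead over the next odd multipoles is exponentially small at low temperature.

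The absence of a barrier above $g_c$ can also be seen beyond second order. At $T=0$, take the $2K$ occupied spinor harmonics $\Phi$ with $l=K-1$ and $j=K-\frac12$, and replace them by

$$
\cos(\alpha/2)\,\Phi+\sin(\alpha/2)\,(\boldsymbol\sigma\cdot\hat{\mathbf r})\,\Phi .
$$

The second component lies in the empty shell $l=K$, so the orbitals stay orthonormal. Hedgehog states of this kind are familiar from quantum Hall skyrmions [16].

Since $\sum\Phi\Phi^\dagger$ is $K/4\pi$ times the identity, the density is unchanged and $\mathbf M=(K/2\pi)\sin\alpha\;\hat{\mathbf r}$. The total spin remains zero. The kinetic cost is $2K^2\sin^2(\alpha/2)$, and Eq. (10) gives

$$
\Delta F=\frac N2\left(1-\cos\alpha-\frac u2\sin^2\alpha\right). \tag{16}
$$

For $u>1$ this decreases monotonically from $\alpha=0$ to $\cos\alpha=1/u$, where it equals $-N(u-1)^2/(4u)$.

**Arbitrary filling and temperature.** Let us define

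$$
\Lambda=\max\{f_0,X_0\},\qquad \Lambda'=\max\left\{f_0,\frac{3f_0+X_0}4\right\},\qquad \epsilon=\frac23N^{-1/4}.
$$

In Appendix B we prove that, for all $N$ and all $T>0$,

$$
\boxed{\;\Lambda\le\frac1{u_{\rm free}}\le\max\{\Lambda,\ \Lambda'+\epsilon\Lambda\},\qquad
\Lambda'-2\epsilon\Lambda\le\frac1{u_{\rm fix}}\le\Lambda'+\epsilon\Lambda.\;} \tag{17}
$$

Since $\Lambda/4\le\Lambda'\le\Lambda$, we obtain the Stoner criteria

$$
u_{\rm free}\simeq\min\left\{\frac1{f_0},\frac1{X_0}\right\},\qquad
u_{\rm fix}\simeq\min\left\{\frac1{f_0},\frac4{3f_0+X_0}\right\}, \tag{18}
$$

with relative error $O(N^{-1/4})$ uniformly in temperature. Here $1/f_0$ is the dipole threshold, $1/X_0$ is the uniform one, and $4/(3f_0+X_0)$ approximates the quadrupole one.

Equation (17) also identifies a regime in which the uniform criterion is complete. If $f_0\le(1-N^{-1/4})X_0$, then $\Lambda-\Lambda'>\epsilon\Lambda$, so $u_{\rm free}=1/X_0$ exactly.

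For a partially filled shell $l_F\ge1$ at $T\to0$, both thresholds vanish, and Appendix B gives

$$
\frac{u_{\rm fix}}{u_{\rm free}}\longrightarrow4-\frac3{l_F(l_F+1)}. \tag{19}
$$

At fixed spin the leading mode is then the quadrupole. For $l_F=2$ it ties with $L=4$ at this order.

**A spin-density wave at $2l_F$.** The error in Eq. (18) reflects a further instability. Take $N=2K^2-n_h$, with the number of holes $n_h>0$ and the temperature fixed, and let $l_F=K-1\to\infty$. Suppose that $\eta=n_h/(4T)$ satisfies

$$
2-2\ln2<\eta<1.
$$

Appendix D shows that the first unstable multipole is then $L=2l_F$, and that

$$
u_{\rm free}=u_{\rm fix}=1-\frac{\eta-2+2\ln2+o(1)}{\sqrt{2\pi l_F}}. \tag{20}
$$

In this regime $\Lambda=\Lambda'=f_0$ is exponentially close to 1. Since $l_F\simeq\sqrt{N/2}$, the exponent $1/4$ in Eq. (17) cannot be improved.

**Dynamical instability.** Let us now linearize the time-dependent HF equation. A mode proportional to $e^{-i\omega t}$, with $\mathrm{Im}\,\omega>0$, obeys

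$$
\delta\gamma_{ab}=\frac{f_a-f_b}{E_a-E_b-\omega}\,\delta V_{ab},\qquad
\delta V=\frac g2(\delta\rho-\delta\mathbf M\cdot\boldsymbol\sigma).
$$

A nonzero solution exists if and only if $u\Pi_L(\omega)=1$ (spin) or $u\Pi_L(\omega)=-1$ (density) for some $L$, where

$$
\Pi_L(\omega)=\sum_{l<l'}(2l+1)(2l'+1)W_{ll'L}\frac{(f_l-f_{l'})(E_{l'}-E_l)}{(E_{l'}-E_l)^2-\omega^2}. \tag{21}
$$

All the numerators are nonnegative, so $\Pi_L$ can be real and nonzero only for real $\omega^2$. This forces $\omega$ to be imaginary. Along that axis $\Pi_L$ decreases from $\sum_Kp_KC_L(K)$ to zero, so only spin modes can grow.

By Eq. (9), this starting value is at most $f_0$, and it equals $f_0$ for $L=1$. Therefore, for every $N$ and $T>0$, and for closed shells at $T=0$,

$$
\text{an exponentially growing mode exists if and only if}\quad g>\frac{2\pi\hbar^2}{m}\left(1+e^{-\beta\mu}\right). \tag{22}
$$

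Between the thresholds (13) and (22), the balanced state is a saddle of the free energy but has no exponentially growing collisionless mode.

For closed shells at $T=0$ we have $\Pi_1=K^2/(K^2-\omega^2)$. The spin-dipole frequency is then

$$
\hbar\omega=\zeta\sqrt{N(1-u)/2}. \tag{23}
$$

**Comparison with earlier work.** The criterion of Ref. [8] is correct for the uniform channel, but its peaks at the magic numbers are cut off by Eq. (14). The metastability inferred there does not hold for $g>2\pi\hbar^2/m$ at $T=0$. Moreover, the condition $uf_0>1$, which appears in Ref. [8] as a semiclassical approximation, is exact for the dipole channel when $\mu$ is taken from Eq. (1).

Our results also extend to the mixtures of Ref. [7]. Consider two distinguishable species with masses $m_{1,2}$, filling $K_{1,2}$ closed shells at $T=0$. The argument of Section III gives instability when

$$
g^2m_1m_2\,C_L(K_1)\,C_L(K_2)>(2\pi\hbar^2)^2
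$$

for some $L$. By Eq. (9), the threshold is $g_c=2\pi\hbar^2/\sqrt{m_1m_2}$, whatever the two populations. This agrees with the trends reported in Ref. [7]: weak sensitivity to population imbalance, and a decrease with the mass ratio.

## V. Conclusions

We have determined the local HF stability of the balanced Fermi gas on a sphere at all fillings and temperatures. The uniform mode is one of four relevant channels, together with the dipole, the quadrupole and a spin-density wave at $2l_F$. Shell effects can lower the thermodynamic threshold strongly, but they cannot raise it above the dipole value, which is also the exact dynamical threshold.

For $^6$Li on a sphere of radius $10\,\mu$m, one has $\zeta/k_B\simeq0.8$ nK. With $N=2\times71^2\simeq10^4$ atoms, Eq. (15) applies up to about 8 nK, and Eq. (23) gives a frequency of about $1.2\sqrt{1-u}$ kHz. The softening of this mode is the probe already used in harmonic traps [17].

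Our analysis does not select the ordered pattern above threshold, nor does it exclude an earlier first-order transition. It also omits correlations beyond HF and molecule formation, which are expected to matter quantitatively at $u\sim1$.

## Appendix A: Derivation of the closed forms

We use the sum rule $\sum_{l'}(2l'+1)W_{ll'L}=1$ and Adams' formula [18],

$$
W_{ll'L}=\frac{A(t-l)A(t-l')A(t-L)}{(2t+1)A(t)},\qquad 2t=l+l'+L. \tag{A1}
$$

The formula holds when $t$ is an integer and the triangle inequalities are satisfied. Otherwise $W_{ll'L}=0$. We also use $A(n+1)/A(n)=(2n+1)/(2n+2)$.

For $z$ outside the spectrum, define

$$
G(x)=\sum_l\frac{(l+\frac12)P_l(x)}{E_l-z},\qquad
F_L(z)=\int_{-1}^1G^2P_L\,dx=\frac12\sum_{l,l'}\frac{(2l+1)(2l'+1)W_{ll'L}}{(E_l-z)(E_{l'}-z)}.
$$

The principal part of $F_L$ at $z=E_l$ is

$$
\frac{(l+\frac12)w_L(l)}{(E_l-z)^2}+\frac{a_L(l)}{E_l-z},\qquad a_L(l)=C_L(l+1)-C_L(l), \tag{A2}
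$$

with $C_L(0)=0$. It is therefore enough to determine $F_L$.

**A recursion in $L$.** The function $G$ is the Legendre Green function $-\pi P_\nu(-x)/\sin\pi\nu$, with $\nu(\nu+1)=2z$. It is regular at $x=-1$ and behaves as $-\ln(1-x)$ at $x=1$.

Put $h=1-x^2$, $y=hG'$ and $U=G^2$. Then $y'=-2zG$, $y(-1)=0$ and $y(1)=2$. As in the classical treatment of products of solutions of a second-order equation, we obtain the closed system

$$
h(hU')'+4zhU=2y^2,\qquad (y^2)'=-2z\,hU'.
$$

Multiply the first equation by $P_n'$, integrate by parts, and use the second equation. The only nonzero boundary term is $2[P_ny^2]_{-1}^1=8$. With $Q=hP_n'$, the result is

$$
\int_{-1}^1U\left[(hQ')'+8z(Q-xP_n)\right]dx=8.
$$

The standard Legendre relations give

$$
\begin{aligned}
(2n+1)(Q-xP_n)&=n^2P_{n-1}-(n+1)^2P_{n+1},\\
(2n+1)(hQ')'&=(n+1)^2\big[(n+1)^2-1\big]P_{n+1}-n^2(n^2-1)P_{n-1}.
\end{aligned}
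$$

Setting $L=n+1$ and $e_L=(L^2-1)/8$, we find

$$
L^2(e_L-z)F_L-(L-1)^2(e_{L-1}-z)F_{L-2}=2L-1,\qquad L\ge1. \tag{A3}
$$

**Odd $L=2q-1$.** Here $e_L=E_{q-1}$ and $F_1=-1/z$. By induction, $F_L$ is rational, its poles lie among $E_0,\dots,E_{q-1}$, and $-zF_L\to1$ at infinity. The poles are simple because $W_{llL}=0$. Hence $a_L(l)=0$ for $l\ge q$, and $\sum_la_L(l)=1$.

For $l\le q-2$, the residues of Eq. (A3) give

$$
a_L(l)=\frac{(2q-2)^2}{(2q-1)^2}\,\frac{(2q-2l-3)(2q+2l-1)}{(2q-2l-2)(2q+2l)}\,a_{L-2}(l).
$$

Together with the normalization, this fixes all the coefficients. The expression

$$
a_L(l)=\frac{(2l+1)A(q-1-l)A(q+l)}{2q^2A(q)^2}
$$

satisfies the recursion. It also equals the difference between the values of Eq. (5) at $K=l$ and $K=l+1$, so it sums to one. This proves Eq. (5).

**Even $L=2q$.** Iterating Eq. (A3) shows that $F_L-r_LF_0$ is rational, where

$$
r_L(z)=\prod_{k=1}^q\frac{(2k-1)^2(z-e_{2k-1})}{(2k)^2(z-e_{2k})},\qquad F_0=\sum_l\frac{l+\frac12}{(E_l-z)^2}.
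$$

Its poles lie among $e_2,\dots,e_L$, none of which is a level. Comparison with Eq. (A2) gives

$$
w_L(l)=r_L(E_l),\qquad a_L(l)=-(l+\tfrac12)\,r_L'(E_l)=-w_L'(l),
$$

where $w_L(x)=r_L\big(x(x+1)/2\big)$ is the function in Eq. (6).

It remains to find $C_L(\infty)$. For fixed even $k=l'-l$ with $|k|\le L$, Eq. (A1) gives $(2l'+1)W_{ll'L}\to\omega_k=A(q-k/2)A(q+k/2)$ as $l\to\infty$. For each $k>0$, Eq. (4) contains $k$ terms, and each tends to $2\omega_k/k$. The sum rule then yields $C_L(\infty)=1-\omega_0=1-A(q)^2$, which completes the formula for $\delta_L$.

Finally, as a function of $v=(2x+1)^2$, $w_L$ has interlacing zeros and poles. For $q\ge1$ it therefore equals $A(q)^2+\sum_kc_k/(v-4k^2)$ with all $c_k>0$. Thus $w_L'(l)<0$ at every integer $l\ge0$, and $\delta_L(K)$ is positive and decreasing in $K$.

## Appendix B: Bounds on the even multipoles

**Properties of the coefficients.** Let $L=2q\ge2$. For $x>q-\frac12$, each factor in Eq. (6) is positive, decreasing and convex, and hence so is $w_L$. Comparing the sum in Eq. (6) with an integral gives

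$$
w_L(K)\le\delta_L(K)\quad(K\ge0),\qquad \delta_L(K+1)\le w_L(K)\quad(K\ge q). \tag{B1}
$$

For $K<q$ the first inequality is trivial, since $w_L(K)=0$.

Writing the product with gamma functions, we have

$$
w_L(x)=A(q)^2A(x-q)\,\frac{2x+1}{(2x+2q+1)A(x+q)},\qquad x>q-\tfrac12. \tag{B2}
$$

The last fraction increases when $x$ increases by one. We also use the Wallis bounds $[\pi(n+\frac12)]^{-1/2}<A(n)<[\pi(n+\frac14)]^{-1/2}$ [19]. For $l=q+j$ with $j\ge0$, these facts give

$$
\frac{w_L(l+1)}{w_L(l)}\ge\frac{2j+1}{2j+2},\qquad
w_L(l)\le\frac{A(j)\,(l+\frac12)}{\sqrt\pi\,(q+\frac14)\sqrt{l+q+\frac12}}. \tag{B3}
$$

For $q\ge2$, the inequality $l+\frac12\le(j+1)(q+\frac12)$ then implies

$$
w_L(l)-w_L(l+1)\le\frac{w_L(l)}{2j+2}\le\frac5{9\sqrt{\pi(l+1)}}<\frac1{3\sqrt{l+1}}.
$$

Equation (B3) also gives $w_L(q+1)<0.19$ for $q\ge2$.

Now define $s_K=w_L(\max\{K,q+1\})$ for $q\ge2$, and $s_K=\frac14$ for $q=1$. By the above estimates and Eq. (7), this sequence is nonincreasing and satisfies

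$$
0\le s_K\le\min\{\tfrac14,\delta_L(K)\},\qquad w_L(K-1)\le s_K+\frac1{3\sqrt K}. \tag{B4}
$$

**Comparison of the thermal weights.** Write $\langle b\rangle=\sum_Kp_Kb_K/f_0$. We claim that every nonnegative nonincreasing sequence $b_K$ satisfies

$$
\sum_ld_l\,b_{l+1}\le\Lambda\,\langle b\rangle. \tag{B5}
$$

The function $\phi=-f'$ is log-concave, increasing below $\mu$ and decreasing above it. Consider

$$
\theta_l=\frac{p_{l+1}}{d_l}=\frac{l+1}{l+\frac12}\int_0^1\frac{\phi\big(E_l+t(l+1)\big)}{\phi(E_l)}\,dt.
$$

If $E_{l+1}\le\mu$, then $\theta_l>1$. If $E_{l+1}\ge\mu$, monotonicity followed by log-concavity gives

$$
\frac{\phi(E_{l+1}+t(l+2))}{\phi(E_{l+1})}\le\frac{\phi(E_{l+1}+t(l+1))}{\phi(E_{l+1})}\le\frac{\phi(E_l+t(l+1))}{\phi(E_l)},
$$

so that $\theta_{l+1}<\theta_l$. Hence, once $\theta_l$ falls to the level $f_0/\Lambda\le1$, it stays below it.

It follows that $c_l=d_l/\Lambda-p_{l+1}/f_0$ is negative for $l<l_*$ and nonnegative for $l\ge l_*$, for some $l_*$. Moreover, $\sum_lc_l=X_0/\Lambda-1\le0$. Therefore $\sum_lc_lb_{l+1}\le b_{l_*+1}\sum_lc_l\le0$, which is Eq. (B5).

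**A moment bound.** We next show that

$$
\langle K^{-1/2}\rangle\le2N^{-1/4}. \tag{B6}
$$

This is trivial for $N\le16$, so let $N>16$.

Let $E>0$ be a random variable with survival function $f(E)/f_0$ and mean $\bar E$. The index $K$ defined by $E_{K-1}<E\le E_K$ has distribution $p_K/f_0$, and $E\le K^2\le3E+1$. Summation by parts in Eq. (1) gives $\langle K^2\rangle=N/(2f_0)$. Hence $\bar E\ge(N-2)/6$.

The hazard rate $-f'/f=\beta(1-f)$ is increasing. For such a variable, the mean of a convex function is at most its mean under the exponential law with the same $\bar E$ [20]. Thus

$$
\langle K^{-1/2}\rangle\le\langle E^{-1/4}\rangle\le\Gamma(\tfrac34)\left(\frac6{N-2}\right)^{1/4}\le2N^{-1/4}.
$$

**Proof of Eq. (17).** Inserting Eqs. (B4)–(B6) in Eq. (3), we find for every even $L\ge2$

$$
X_L\le f_0+(\Lambda-f_0)\langle s\rangle+\frac\Lambda3\langle K^{-1/2}\rangle\le\Lambda'+\epsilon\Lambda.
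$$

Together with Eq. (8), this proves both upper bounds.

The lower bound for $1/u_{\rm free}$ comes from $L=0$ and $L=1$. For $1/u_{\rm fix}$ we use $L=1$ and $L=2$. By Eq. (7), $w_2(0)=0$ and $w_2(l)>\frac14$ for $l\ge1$. Equation (B5) gives $d_0\le\Lambda\langle\mathbf 1_{K=1}\rangle$, and so

$$
X_2-\frac{3f_0+X_0}4\ge-\Lambda\left\langle\tfrac14\mathbf 1_{K=1}+\delta_2(K)-\tfrac14\right\rangle\ge-\tfrac23\Lambda\langle K^{-1/2}\rangle\ge-2\epsilon\Lambda.
$$

**Proof of Eq. (19).** For an open shell at $T\to0$, the weight $d_{l_F}$ diverges and the sum of the other $d_l$ vanishes. Hence $X_L=w_L(l_F)d_{l_F}+O(1)$, uniformly in $L$.

By Eq. (B3), $w_L(l)<\frac14<w_2(l)$ for all $L\ge4$ and $l\ge1$, except for $w_4(2)=w_2(2)=\frac27$. The limiting ratio is therefore $1/w_2(l_F)$, which is Eq. (19).

## Appendix C: Magic numbers at finite temperature

Fix $K$ and an even $L\ge2$. For $l\ge K$, Eq. (B1) gives $w_L(l)\le\delta_L(K)$. For $l<K$, iterating the first inequality in Eq. (B3) gives $w_L(l)\le(1+K-l)\,\delta_L(K)$.

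Since $\delta_L$ is decreasing, the last sum in Eq. (3) is at least $\delta_L(K)(f_0-f_K)$. Hence $X_L<f_0$ for all even $L$, including $L=0$, provided that

$$
S\equiv\sum_{l\ge K}d_l+\sum_{l<K}(1+K-l)\,d_l<f_0-f_K. \tag{C1}
$$

Let $N=2K^2$ and $\beta K\ge7$, and put $t=e^{-\beta K/2}\le0.0302$. The numbers of particles and holes per spin are equal:

$$
n=\sum_{l\ge K}(2l+1)f_l=\sum_{l<K}(2l+1)(1-f_l).
$$

We have $E_{K+j}-E_K\ge jK$ and $E_{K-1}-E_{K-1-j}\ge jK/2$. Bounding the occupations by Boltzmann factors gives

$$
n\le\frac{(2K+1)e^{-\beta(E_K-\mu)}}{(1-t^2)^2},\qquad n\le\frac{(2K-1)e^{-\beta(\mu-E_{K-1})}}{1-t}.
$$

Multiplying these inequalities, we obtain $n\le2.04\,Kt$. Thus $1-f_{K-1}\le0.062$ and $f_K\le0.031$, so that $f_0-f_K>0.9$.

Next, $d_l=\beta(l+\frac12)f_l(1-f_l)$, and $1-f_{K-1-j}\le t^j(1-f_{K-1})/f_{K-1}$. Therefore

$$
S\le\frac{\beta n}2\left[1+\frac1{0.938}\sum_{j\ge0}(j+2)t^j\right]\le3.31\,\beta K\,e^{-\beta K/2}<0.71.
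$$

Condition (C1) holds, and together with Eq. (8) it proves Eq. (15).

## Appendix D: The instability at twice the Fermi angular momentum

Let $N=2K^2-n_h$ and $l=K-1\to\infty$, with $n_h$ and $T$ fixed. Equation (1) gives $\mu=E_l+T\ln(4K/n_h)+o(1)$.

It follows that $d_l\to\eta$, while the sum of the other weights $d_{l'}$ is exponentially small. Also, $p_K=1-O(1/l)$. Since $0\le w_L,\delta_L\le1$ at the integers, Eq. (3) becomes

$$
X_L-f_0=d_l\,w_L(l)-\delta_L(l+1)+O(1/l), \tag{D1}
$$

uniformly in $L$.

Take first $L=2l$. Equation (B2) gives $w_{2l}(l)\sim(2\pi l)^{-1/2}$, and $w_{2l}(l+s)/w_{2l}(l)\to A(s)$ for fixed $s>-\frac12$. By convexity, the derivatives converge as well.

For any fixed $I$,

$$
\delta_{2l}(l+1)=-\sum_{i=1}^Iw_{2l}'(l+i)+\delta_{2l}(l+I+1).
$$

By Eq. (B1), the last term lies between $0$ and $w_{2l}(l+I)$. We let $l\to\infty$ and then $I\to\infty$. Using $A(s)=\pi^{-1}\int_0^\infty e^{-sx}(e^x-1)^{-1/2}dx$, we obtain

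$$
\frac{\delta_{2l}(l+1)}{w_{2l}(l)}\to-\sum_{i\ge1}A'(i)=\frac1\pi\int_0^\infty\frac{x\,dx}{(e^x-1)^{3/2}}=2-2\ln2.
$$

Hence $X_{2l}-f_0=[\eta-2+2\ln2+o(1)]/\sqrt{2\pi l}$, which is positive in the stated window.

It remains to exclude the other multipoles.

- For $L=0$, we have $X_0\to\eta<1$.
- For odd $L$, and for $L>2l$, the right side of Eq. (D1) is at most $O(1/l)$.
- For $L=2(l-j)\ge2$ with $j\ge1$, Eqs. (B1) and (B3) give
$$
d_lw_L(l)-\delta_L(l+1)\le w_L(l)\left(d_l-\frac{2j+1}{2j+2}\right).
$$
Since $\eta<1$, this can be positive only for boundedly many $j$. For those, $w_L(l)/w_{2l}(l)\to A(j)\le\frac12$, and $(2j+1)/(2j+2)\ge\frac34>2-2\ln2$.

Thus $L=2l$ has strictly the largest susceptibility for large $l$, which proves Eq. (20).
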